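\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KHaus}{\mathsf{KHaus}}
\newcommand{\KHausR}{\mathsf{KHaus^R}}
\newcommand{\devS}{\mathsf{DeV^S}}
\newcommand{\devF}{\mathsf{DeV^F}}
\newcommand{\SubS}{\mathsf{SubS5^S}}
\newcommand{\SubF}{\mathsf{SubS5^F}}
\newcommand{\StoneER}{\mathsf{StoneE^R}}
\newcommand{\GleR}{\mathsf{Gle^R}}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\Ult}{\mathsf{Ult}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\intr}{\mathsf{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathrel{T}}
\newcommand{\up}{{\Uparrow}}
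\newcommand{\conv}[1]{{#1}^{\smile}}

\title{A direct proof of de Vries duality for closed relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbadini, Bezhanishvili, and Carai proved that the allegory $\KHausR$ of compact Hausdorff spaces and closed relations is equivalent to the allegory $\devS$ of de Vries algebras and compatible subordinations. We give a short proof that needs only the ultrafilter lemma and elementary facts about compact Hausdorff spaces. It uses no earlier duality, no splitting of idempotents, no Gleason covers, and no completions.

We represent an algebra in a space by attaching an open set to each of its elements, subject to three conditions. For any two such representations, compactness shows that closed relations between the spaces correspond to compatible subordinations between the algebras. This one correspondence gives fullness, faithfulness, and essential surjectivity, as well as the restriction to continuous functions.
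\end{abstract}

\maketitle

\section{Introduction}

De Vries \cite{deV62} showed that a compact Hausdorff space $X$ is determined by its boolean algebra $\RO(X)$ of regular open sets together with the relation $U\prec V$ iff $\cl(U)\subseteq V$. The structures arising in this way are now called de Vries algebras. His duality accounts for continuous functions, and a version for all closed relations was asked for in \cite[Rem.~3.14]{BGHJ19}. Abbadini, Bezhanishvili, and Carai \cite{ABC23} supplied one. They proved that sending $X$ to $(\RO(X),\prec)$, and a closed relation $R\colon X\to Y$ to the relation
\[
U \mathrel{\D(R)} V \iff R[\cl(U)]\subseteq V,
\]
defines an equivalence of allegories $\D\colon\KHausR\to\devS$. They also proved that continuous functions correspond to a wide subcategory $\devF$ of $\devS$. The purpose of this note is to derive these results from first principles (Theorem~\ref{thm:main} and Corollary~\ref{cor:functions}).

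The proof in \cite{ABC23} starts from the extension of Stone duality to closed relations \cite{Cel18,KMJ19}. It splits equivalences on both sides and identifies the resulting category of spaces with $\KHausR$. It then reaches de Vries algebras through Gleason covers and a dual description of irreducible equivalence relations \cite{BBSV17}, and finally compares the composite functor with $\D$. A second proof is obtained by combining \cite{ABC24}, which uses round ideals and MacNeille completions, with the extension of Isbell duality to closed relations \cite{Tow96,JKM01}. More recently, Kurz, Moshier, and Jung \cite{KMJ26} have developed the splitting method for compact ordered spaces in the language of double categories. All of these approaches lift, or compose with, a duality that has to be established first.

We proceed instead as follows. A representation of an algebra $B$ in a space $X$ attaches to each $a\in B$ an open set $O_a$, and hence a closed set $K_a=X\setminus O_{\neg a}$, in such a way that $a\prec b$ means $K_a\subseteq O_b$. Every space carries a representation of its algebra of regular open sets, and every algebra has a representation built from its ultrafilters (Section~\ref{sec:rep}). For \emph{any} two representations, the formula $R[K_a]\subseteq O_b$ turns closed relations into compatible subordinations, bijectively and functorially (Section~\ref{sec:rel}).

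The saving comes from allowing arbitrary representations. For regular open sets, the correspondence says that $\D$ is full and faithful. For the identity relation on a space that carries two representations, it says that the two algebras are isomorphic, so $\D$ is essentially surjective. We therefore never have to identify a given algebra with $\RO(X)$ as a boolean algebra. In particular, the same argument covers all $\mathsf{S5}$-subordination algebras. Section~\ref{sec:iso}, which is not needed for the main theorem, recovers the results of \cite{ABC23} on isomorphisms and Gleason spaces.

The ingredients of the proof have a long history. Reading an element of a lattice both as an open set and as a compact set, with relations serving as morphisms, is an idea of Jung and S\"underhauf \cite{JS96}. It was developed further in \cite{JKM99,JKM01}, and for compact Hausdorff spaces by Moshier \cite{Mos04}; see also Taylor \cite[Sec.~16]{Tay06}. Our representations are a boolean form of this idea. Round filters serve as points already in \cite{deV62}. They are obtained from prime filters in \cite{KMJ26}, and the space of Theorem~\ref{thm:rep} is the $T_0$-quotient of a topology on ultrafilters studied by Celani \cite{Cel26}. What we add is the reduction of the whole theorem to the three conditions of Definition~\ref{def:rep}, and the direct arguments that this permits.

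\section{Representing subordination algebras in compact Hausdorff spaces}\label{sec:rep}

We write $R\colon X\to Y$ for a relation from $X$ to $Y$, $R[-]$ and $R^{-1}[-]$ for images and inverse images, $\conv{R}$ for the converse, and $R'\circ R$ for $R$ followed by $R'$. The empty space and the one-element boolean algebra are allowed.

Compactness will be used in two forms. A closed set that is covered by an up-directed family of open sets lies in one of them. Dually, an open set that contains the intersection of a down-directed family of closed sets contains one of them.

\begin{definition}[{see \cite{ABC23}}]
A \emph{subordination} between boolean algebras $A$ and $B$ is a relation $T\colon A\to B$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item $0\T 0$ and $1\T 1$;
\item if $a\T b$ and $a'\T b$, then $(a\vee a')\T b$;
\item if $a\T b$ and $a\T b'$, then $a\T(b\wedge b')$;
\item if $a'\le a\T b\le b'$, then $a'\T b'$.
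\end{enumerate}
An \emph{$\mathsf{S5}$-subordination algebra} is a boolean algebra $B$ with a subordination ${\prec}\colon B\to B$ such that:
\begin{enumerate}[label=(S\arabic*), start=5]
\item if $a\prec b$, then $a\le b$;
\item if $a\prec b$, then $\neg b\prec\neg a$;
\item if $a\prec b$, then $a\prec c\prec b$ for some $c$.
\end{enumerate}
It is a \emph{de Vries algebra} if, in addition, $B$ is complete and
\begin{enumerate}[label=(S\arabic*), start=8]
\item if $a\ne0$, then $c\prec a$ for some $c\ne0$.
\end{enumerate}
\end{definition}

By (S1)--(S4), $T^{-1}[b]$ is an ideal for each $b\in B$, and $T[F]$ is a filter for each filter $F$ of $A$.

\begin{definition}\label{def:rep}
A \emph{representation} of an $\mathsf{S5}$-subordination algebra $B$ in a compact Hausdorff space $X$ is a family $(O_a)_{a\in B}$ of open subsets of $X$ satisfying the following conditions, where $K_a=X\setminus O_{\neg a}$:
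\begin{enumerate}[label=(R\arabic*)]
\item $O_0=\varnothing$, $O_1=X$, and $O_{a\wedge b}=O_a\cap O_b$;
\item $a\prec b$ iff $K_a\subseteq O_b$;
\item if $W$ is open and $x\in W$, then $x\in O_a$ and $K_a\subseteq W$ for some $a$.
\end{enumerate}
\end{definition}

It follows from (R1) that $O_a$ and $K_a$ increase with $a$, and that
\[
K_0=\varnothing,\qquad K_{a\vee b}=K_a\cup K_b,\qquad O_a\subseteq K_a.
\]
We use these facts without comment. Note that $K_a$ is closed, but is not required to be the closure of $O_a$.

\begin{lemma}\label{lem:interpolation}
Let $B$ be represented in $X$. If $F\subseteq W\subseteq X$ with $F$ closed and $W$ open, then $F\subseteq O_a$ and $K_a\subseteq W$ for some $a\in B$.
\end{lemma}

\begin{proof}
The elements $a$ with $K_a\subseteq W$ form an ideal. The corresponding sets $O_a$ are therefore up-directed, and they cover $F$ by (R3). So one of them contains $F$.
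\end{proof}

We now show that every space and every algebra occurs in a representation. Recall that $\RO(X)$ is a complete boolean algebra in which $U\wedge V=U\cap V$, $U\vee V=\intr(\cl(U\cup V))$, and $\neg U=X\setminus\cl(U)$.

\begin{lemma}\label{lem:RO}
If $X$ is compact Hausdorff, then $(\RO(X),\prec)$ is a de Vries algebra, and $O_U=U$ is a representation of it in $X$, with $K_U=\cl(U)$.
\end{lemma}

\begin{proof}
Conditions (S1)--(S6), (R1), and (R2) are immediate from the description of the operations. Let a closed set $F$ lie in an open set $W$. Normality gives an open $V\supseteq F$ with $\cl(V)\subseteq W$, and replacing $V$ by $\intr(\cl(V))$ makes it regular open. This yields (S7) and, when $F$ is a point, (S8) and (R3).
\end{proof}

\begin{theorem}\label{thm:rep}
Every $\mathsf{S5}$-subordination algebra $B$ has a representation in a compact Hausdorff space $X_B$.
\end{theorem}

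\begin{proof}
For $u$ in the set $\Ult(B)$ of ultrafilters of $B$, let $\up u=\{b\mid a\prec b\text{ for some }a\in u\}$. Put
\[
X_B=\{\up u\mid u\in\Ult(B)\},\qquad O_a=\{x\in X_B\mid a\in x\}.
\]
Each $\up u$ is a filter, and it is proper because $\up u\subseteq u$ by (S5). Thus (R1) holds, and we give $X_B$ the topology with basis $\{O_a\mid a\in B\}$.

For $C\subseteq B$, the sets $O_c$ with $c\in C$ cover $X_B$ iff every ultrafilter meets the set $\{d\mid d\prec c\text{ for some }c\in C\}$. By the ultrafilter lemma, this happens iff finitely many members of that set have join $1$. That is,
\begin{equation}\label{eq:cover}
\bigcup_{c\in C}O_c=X_B\iff d_1\vee\dots\vee d_n=1\ \text{ for some }d_i\prec c_i\in C. \tag{$\ast$}
\end{equation}
The right-hand side involves only finitely many members of $C$, so $X_B$ is compact.

We next prove (R2). The inclusion $K_a\subseteq O_b$ says that $O_{\neg a}\cup O_b=X_B$. By \eqref{eq:cover} and (S2), this holds iff $e\vee d=1$ for some $e\prec\neg a$ and $d\prec b$. Given such $e$ and $d$, we have $a\le\neg e\le d\prec b$, so $a\prec b$. Conversely, if $a\prec b$, choose $d$ with $a\prec d\prec b$. Then $e=\neg d$ satisfies $e\prec\neg a$ by (S6).

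Finally, let $x=\up u\in O_b$. By (S7), there are $c\in u$ and $a\in B$ with $c\prec a\prec b$. Then $x\in O_a$, and $K_a\subseteq O_b$ by (R2). This proves (R3). It also shows that every $y\notin O_b$ is separated from $x$ by the disjoint open sets $X_B\setminus K_a$ and $O_a$. Since two distinct points differ in some element $b$, the space $X_B$ is Hausdorff.
\end{proof}

\section{Lifting representations to closed relations}\label{sec:rel}

In this section we prove the main theorem. A relation $R\colon X\to Y$ between compact Hausdorff spaces is \emph{closed} if it is a closed subset of $X\times Y$. Since projections take compact sets to compact sets, images and inverse images of closed sets under closed relations are closed, and so are composites of closed relations.

\begin{definition}[{see \cite{ABC23}}]
\mbox{}
\begin{enumerate}
\item The category $\KHausR$ consists of compact Hausdorff spaces and closed relations. Its hom-sets are ordered by inclusion, and its dagger is $R\mapsto\conv{R}$.
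\item A subordination $T$ between $\mathsf{S5}$-subordination algebras is \emph{compatible} if $T\circ{\prec}=T={\prec}\circ T$. These algebras and subordinations form the category $\SubS$, with relation composition and with $\prec$ as identity. Its hom-sets are ordered by reverse inclusion, and its dagger is $T\mapsto\widehat{T}$, where $b\mathrel{\widehat{T}}a$ iff $\neg a\T\neg b$.
\item The de Vries algebras span the full subcategory $\devS$ of $\SubS$.
\end{enumerate}
\end{definition}

Suppose that $A$ is represented in $X$ and $B$ is represented in $Y$. We use the letters $O$ and $K$ for both representations. For a closed relation $R\colon X\to Y$, define $S_R\colon A\to B$ by
\[
a\mathrel{S_R}b\iff R[K_a]\subseteq O_b\iff R\cap(K_a\times K_{\neg b})=\varnothing.
\]
The relation $S_R$ depends on the two representations, although the notation does not show this.

\begin{lemma}\label{lem:functor}
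Let $A,B,C$ be represented in $X,Y,Z$, and let $R\colon X\to Y$ and $R'\colon Y\to Z$ be closed relations.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $S_{\id_X}={\prec}$ when the same representation is used on both sides.
\item $S_{R'\circ R}=S_{R'}\circ S_R$.
\item $S_{\conv{R}}=\widehat{S_R}$.
\item $S_R$ is a compatible subordination.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). This is (R2).

(2). Let $a\in A$ and $c\in C$. The set $W=\{y\mid R'[y]\subseteq O_c\}$ is open, being the complement of $(R')^{-1}[K_{\neg c}]$. Now $a\mathrel{S_{R'\circ R}}c$ says that $R[K_a]\subseteq W$, while $a\mathrel{(S_{R'}\circ S_R)}c$ says that $R[K_a]\subseteq O_b$ and $K_b\subseteq W$ for some $b\in B$. The second statement implies the first since $O_b\subseteq K_b$. The first implies the second by Lemma~\ref{lem:interpolation}.

(3). Both $b\mathrel{S_{\conv{R}}}a$ and $\neg a\mathrel{S_R}\neg b$ say that $R$ misses $K_{\neg a}\times K_b$.

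(4). Conditions (S1)--(S4) hold because $K$ preserves finite joins and $O$ preserves finite meets. Compatibility follows from (1) and (2).
\end{proof}

\begin{theorem}\label{thm:bijection}
Let $A$ and $B$ be represented in $X$ and $Y$. Then $R\mapsto S_R$ is a bijection from the closed relations $X\to Y$ to the compatible subordinations $A\to B$, and $R\subseteq R'$ iff $S_{R'}\subseteq S_R$.
\end{theorem}

\begin{proof}
For a compatible subordination $T\colon A\to B$, define a closed relation by
\[
R_T=(X\times Y)\setminus\bigcup\{O_c\times O_{\neg d}\mid c\T d\}.
\]
Both $R\mapsto S_R$ and $T\mapsto R_T$ reverse inclusions, so it suffices to show that they are inverse to each other.

The complement of $R_{S_R}$ is the union of those rectangles $O_c\times O_e$ for which $K_c\times K_e$ misses $R$. These rectangles miss $R$. They also cover the complement of $R$: take an open rectangle that contains a given point and misses $R$, and apply (R3) to its two sides. Thus $R_{S_R}=R$.

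To see that $S_{R_T}=T$, let $x\in X$ and $b\in B$. The set $F=\{c\in A\mid x\in O_c\}$ is a filter, hence so is $T[F]$. Therefore $R_T[x]=\bigcap\{K_d\mid d\in T[F]\}$ is a down-directed intersection of closed sets. By compactness, (R2), and ${\prec}\circ T=T$,
\begin{align*}
R_T[x]\subseteq O_b
&\iff K_d\subseteq O_b\text{ for some }d\in T[F]\\
&\iff x\in O_c\text{ and }c\T d\prec b\text{ for some }c,d\\
&\iff x\in\textstyle\bigcup\{O_c\mid c\T b\}.
\end{align*}
The last union is up-directed since $T^{-1}[b]$ is an ideal. So by compactness, (R2), and $T\circ{\prec}=T$, for each $a\in A$ we have
\begin{align*}
R_T[K_a]\subseteq O_b
&\iff K_a\subseteq\textstyle\bigcup\{O_c\mid c\T b\}\\
&\iff a\prec c\T b\text{ for some }c\\
&\iff a\T b.\qedhere
\end{align*}
\end{proof}

We recall that an \emph{allegory} \cite{FS90} is a category with ordered hom-sets that have binary meets, with monotone composition, and with a monotone identity-on-objects contravariant involution $(-)^\dagger$, such that $gf\wedge h\le(g\wedge hf^\dagger)f$. An \emph{equivalence of allegories} is an equivalence of categories that preserves binary meets and $(-)^\dagger$. The axioms hold for relations between sets. Closed relations include the identities and are stable under composition, converse, and intersection, so $\KHausR$ is an allegory.

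\begin{theorem}[{\cite[Cors.~3.14, 4.12]{ABC23}}]\label{thm:main}
$\SubS$ and $\devS$ are allegories, and $\D$ is an equivalence of allegories from $\KHausR$ to each of them.
\end{theorem}

\begin{proof}
Represent each algebra $B$ in $X_B$ as in Theorem~\ref{thm:rep}. By Lemma~\ref{lem:functor} and Theorem~\ref{thm:bijection}, the hom-sets of $\SubS$ are order-isomorphic to the corresponding hom-sets of $\KHausR$, and these isomorphisms respect identities, composition, and daggers. Hence $\SubS$ and its full subcategory $\devS$ satisfy the axioms of an allegory.

For the representations of Lemma~\ref{lem:RO}, we have $S_R=\D(R)$. So the same two results show that $\D$ is a functor into $\devS$ that preserves daggers and is an order-isomorphism on each hom-set. In particular, it is full and faithful and preserves meets.

Finally, let $B$ be any $\mathsf{S5}$-subordination algebra. Both $B$ and $\RO(X_B)$ are represented in $X_B$. The identity relation on $X_B$ thus induces morphisms $I\colon B\to\RO(X_B)$ and $J\colon\RO(X_B)\to B$, namely
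\[
a\mathrel{I}U\iff K_a\subseteq U,\qquad U\mathrel{J}a\iff\cl(U)\subseteq O_a.
\]
By parts (1) and (2) of Lemma~\ref{lem:functor}, $J\circ I$ and $I\circ J$ are identities. Therefore $B\cong\D(X_B)$, and $\D$ is essentially surjective.
\end{proof}

We conclude the section by restricting to the category $\KHaus$ of compact Hausdorff spaces and continuous functions. As in \cite[Sec.~6]{ABC23}, let $\SubF$ and $\devF$ be the wide subcategories of $\SubS$ and $\devS$ whose morphisms satisfy $\widehat{T}\circ T\subseteq{\prec}$ and ${\prec}\subseteq T\circ\widehat{T}$.

\begin{corollary}[{\cite[Thm.~6.9]{ABC23}}]\label{cor:functions}
The functor $\D$ restricts to an equivalence from $\KHaus$ to each of $\SubF$ and $\devF$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:functor} and Theorem~\ref{thm:bijection}, for any representations, $S_R$ satisfies the two inclusions iff $\id_X\subseteq\conv{R}\circ R$ and $R\circ\conv{R}\subseteq\id_Y$. This says that $R$ is a function, and a function between compact Hausdorff spaces has closed graph iff it is continuous. So $\D$ restricts to a full and faithful functor. The isomorphisms $I$ and $J$ are induced by an identity function, so they also satisfy the two inclusions. Hence the restriction is essentially surjective.
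\end{proof}

\begin{remark}
The extension of Stone duality to closed relations, from which \cite{ABC23} starts, is a special case of Theorem~\ref{thm:bijection}. Indeed, the algebra of clopen subsets of a Stone space, with $\subseteq$ as $\prec$, is represented by $O_U=K_U=U$, and all subordinations between such algebras are compatible.
\end{remark}

\section{Isomorphisms and Gleason spaces}\label{sec:iso}

So far we have never needed to assume completeness or (S8). We now use them to recover two further results of \cite{ABC23}. The first step is de Vries's representation theorem \cite{deV62}, in the following form.

\begin{proposition}\label{prop:deVries}
If a de Vries algebra $B$ is represented in $X$, then $a\mapsto O_a$ is a boolean isomorphism $B\to\RO(X)$ that preserves and reflects $\prec$.
\end{proposition}

\begin{proof}
Let $a\ne0$, and choose $c\ne0$ with $c\prec a$. Since $c\not\prec0$, (R2) gives $\varnothing\ne K_c\subseteq O_a$. Thus $O_a=\varnothing$ only if $a=0$, and so
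\[
O_a\cap O_b=\varnothing\iff b\le\neg a.
\]
The sets $O_b$ form a basis by (R3), so $O_{\neg a}=X\setminus\cl(O_a)$. Consequently, each $O_a$ is regular open, $K_a=\cl(O_a)$, and $a\mapsto O_a$ is a boolean embedding. It preserves and reflects $\prec$ by (R2).

Given $U\in\RO(X)$, let $a=\bigvee\{b\mid O_b\subseteq U\}$. Then $U\subseteq O_a$. If $O_c$ misses $U$, then every $b$ in this join is below $\neg c$, so $a\le\neg c$ and $O_c$ misses $O_a$. Hence $O_a\subseteq\intr(\cl(U))=U$, and the embedding is onto.
\end{proof}

An invertible relation is a bijection, so the isomorphisms of $\KHausR$ are the homeomorphisms. This has the following consequence.

\begin{corollary}[{\cite[Thm.~5.4]{ABC23}}]
For each isomorphism $T\colon A\to B$ in $\devS$ there is a boolean isomorphism $f\colon A\to B$, preserving and reflecting $\prec$, such that $a\T b$ iff $f(a)\prec b$.
\end{corollary}

\begin{proof}
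By Theorem~\ref{thm:rep} and Proposition~\ref{prop:deVries}, we may assume that $A=\RO(X)$ and $B=\RO(Y)$. Since $\D$ is full and faithful, $T=\D(h)$ for a homeomorphism $h\colon X\to Y$. Take $f(U)=h[U]$.
\end{proof}

\begin{definition}[{see \cite{BBSV17,BGHJ19,ABC23}}]
The objects of $\StoneER$ are Stone spaces $Z$ with a closed equivalence relation $E$. A morphism $(Z,E)\to(Z',E')$ is a closed relation $R$ with $R\circ E=R=E'\circ R$, and the identity on $(Z,E)$ is $E$. Composition, order, and dagger are as in $\KHausR$. We call $(Z,E)$ a \emph{Gleason space} if $Z$ is extremally disconnected and $E[F]\ne Z$ for every closed $F\ne Z$. Gleason spaces span the full subcategory $\GleR$.
\end{definition}

For the last result we need two standard facts. The quotient of a compact Hausdorff space by a closed equivalence relation is compact Hausdorff \cite[Thm.~3.2.11]{Eng89}, and the Stone space of a complete boolean algebra is extremally disconnected \cite[Sec.~III.3]{Joh82}.

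\begin{corollary}[{\cite[Cors.~3.14, 4.7]{ABC23}}]
The allegories $\KHausR$, $\SubS$, $\devS$, $\StoneER$, and $\GleR$ are equivalent.
\end{corollary}

\begin{proof}
Following \cite[Thm.~3.12]{ABC23}, define $\Q\colon\StoneER\to\KHausR$ by $\Q(Z,E)=Z/E$ and $\Q(R)=\pi'\circ R\circ\conv{\pi}$, where $\pi$ and $\pi'$ are the quotient maps. Since $\conv{\pi}\circ\pi=E$ and $\pi\circ\conv{\pi}=\id$, this is a dagger-preserving functor. On hom-sets it is an order-isomorphism, with inverse $P\mapsto\conv{(\pi')}\circ P\circ\pi$. In view of Theorem~\ref{thm:main}, it remains to show that each compact Hausdorff space $X$ is homeomorphic to $Z/E$ for a Gleason space $(Z,E)$.

Let $B=\RO(X)$. Then $\D(X)=B\cong\D(X_B)$, so $X$ is homeomorphic to $X_B$. Let $Z=\Ult(B)$ be the Stone space of $B$, with basic clopen sets $[a]=\{u\mid a\in u\}$. It is extremally disconnected. The surjection $p\colon Z\to X_B$ given by $p(u)=\up u$ satisfies
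\[
p^{-1}[O_a]=\bigcup\{[c]\mid c\prec a\}\subseteq[a].
\]
So $p$ is continuous, its kernel $E$ is closed, and $Z/E$ is homeomorphic to $X_B$. A closed set $F\ne Z$ misses $[a]$ for some $a\ne0$. Then $E[F]$ misses the $E$-saturated set $p^{-1}[O_a]$, which is nonempty by (S8). Thus $(Z,E)$ is a Gleason space.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC23}
M.~Abbadini, G.~Bezhanishvili, and L.~Carai, \emph{A generalization of de Vries duality to closed relations between compact Hausdorff spaces}, Topology Appl. \textbf{337} (2023), 108641, arXiv:2206.05711.

\bibitem{ABC24}
M.~Abbadini, G.~Bezhanishvili, and L.~Carai, \emph{MacNeille completions of subordination algebras}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{65} (2024), no.~2, arXiv:2211.02974.

\bibitem{BBSV17}
G.~Bezhanishvili, N.~Bezhanishvili, S.~Sourabh, and Y.~Venema, \emph{Irreducible equivalence relations, Gleason spaces, and de Vries duality}, Appl. Categ. Structures \textbf{25} (2017), no.~3, 381--401.

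\bibitem{BGHJ19}
G.~Bezhanishvili, D.~Gabelaia, J.~Harding, and M.~Jibladze, \emph{Compact Hausdorff spaces with relations and Gleason spaces}, Appl. Categ. Structures \textbf{27} (2019), no.~6, 663--686.

\bibitem{Cel18}
S.~A. Celani, \emph{Quasi-semi-homomorphisms and generalized proximity relations between Boolean algebras}, Miskolc Math. Notes \textbf{19} (2018), no.~1, 171--189.

\bibitem{Cel26}
S.~A. Celani, \emph{A bitopological duality for some subordination Boolean algebras}, 2026, arXiv:2607.10323.

\bibitem{deV62}
H.~de~Vries, \emph{Compact spaces and compactifications. An algebraic approach}, Ph.D. thesis, University of Amsterdam, 1962.

\bibitem{Eng89}
R.~Engelking, \emph{General topology}, second ed., Heldermann Verlag, Berlin, 1989.

\bibitem{FS90}
P.~J. Freyd and A.~Scedrov, \emph{Categories, allegories}, North-Holland, Amsterdam, 1990.

\bibitem{Joh82}
P.~T. Johnstone, \emph{Stone spaces}, Cambridge University Press, Cambridge, 1982.

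\bibitem{JKM99}
A.~Jung, M.~Kegelmann, and M.~A. Moshier, \emph{Multilingual sequent calculus and coherent spaces}, Fund. Inform. \textbf{37} (1999), no.~4, 369--412.

\bibitem{JKM01}
A.~Jung, M.~Kegelmann, and M.~A. Moshier, \emph{Stably compact spaces and closed relations}, Electron. Notes Theor. Comput. Sci. \textbf{45} (2001), 209--231.

\bibitem{JS96}
A.~Jung and P.~S\"underhauf, \emph{On the duality of compact vs.\ open}, Ann. New York Acad. Sci. \textbf{806} (1996), 214--230.

\bibitem{KMJ19}
A.~Kurz, M.~A. Moshier, and A.~Jung, \emph{Stone duality for relations}, 2019, arXiv:1912.08418.

\bibitem{KMJ26}
A.~Kurz, M.~A. Moshier, and A.~Jung, \emph{From zero-dimensional to continuous dualities: a double-categorical account}, 2026, arXiv:2610.07695.

\bibitem{Mos04}
M.~A. Moshier, \emph{On the relationship between compact regularity and Gentzen's cut rule}, Theoret. Comput. Sci. \textbf{316} (2004), 113--136.

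\bibitem{Tay06}
P.~Taylor, \emph{Computably based locally compact spaces}, Log. Methods Comput. Sci. \textbf{2} (2006), no.~1, arXiv:math/0512110.

\bibitem{Tow96}
C.~F. Townsend, \emph{Preframe techniques in constructive locale theory}, Ph.D. thesis, Imperial College, London, 1996.

\end{thebibliography}

\end{document}
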